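\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\renewcommand\P{\mathbb P}
\newcommand\calo{{\mathcal O}}
\newcommand\cali{{\mathcal I}}
\newcommand\calj{{\mathcal J}}
\newcommand\calm{{\mathcal M}}
\newcommand\frakm{{\mathfrak m}}
\newcommand\wal{\widehat\alpha}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\lct}{lct}
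\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A separation theorem and symbolic powers of fat points ideals in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harbourne and Huneke conjectured that $\cali^{(nr)}\subset\calm^{r(n-1)}\cali^r$ for every fat points ideal $\cali$ in $\P^n$. Over $\C$ we prove this for points in arbitrary position once the initial degree of $\cali$ exceeds an explicit bound depending only on $n$ and $r$. With no hypothesis on $\cali$ we obtain the exponent $\lceil 2r(n-1)/n\rceil$ of $\calm$ (Theorem A). We then prove the conjecture for general points in every dimension, for all $r$, any number of points and any multiplicities (Theorem B).
\end{abstract}

\section{Introduction}
Hypersurfaces with assigned multiple points link interpolation problems in algebraic geometry with the comparison of ordinary and symbolic powers in commutative algebra. Let $P_1,\dots,P_s$ be distinct points of the complex projective space $\P^n$, $n\geq2$, and let $m_1,\dots,m_s$ be positive integers. The scheme $Z=\sum m_iP_i$ is defined by the \emph{fat points ideal}
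$$\cali=\frakm_{P_1}^{m_1}\cap\dots\cap\frakm_{P_s}^{m_s}\subset\C[x_0,\dots,x_n],$$
whose \emph{symbolic powers} are $\cali^{(k)}=\bigcap_i\frakm_{P_i}^{km_i}$. We write $\calm=(x_0,\dots,x_n)$, we let $\alpha(\cali)$ be the least degree of a non-zero form in $\cali$, and we denote by
$$\wal(\cali)=\inf_k\frac{\alpha(\cali^{(k)})}{k}=\lim_{k\to\infty}\frac{\alpha(\cali^{(k)})}{k}$$
the \emph{Waldschmidt constant}. By the work of Ein, Lazarsfeld and Smith \cite{ELS} and of Hochster and Huneke \cite[Theorem 1.1]{HoHu},
\begin{equation}\label{eq:els}
\cali^{((k+n-1)r)}\subset(\cali^{(k)})^r\quad\mbox{for all } k,r\geq1.
\end{equation}
The following strengthening of the case $k=1$ is \cite[Conjecture 2.1]{HaHu}.

\begin{conjecture}[Harbourne, Huneke]
Every fat points ideal $\cali$ in $\P^n$ satisfies
\begin{equation}\label{eq:hh}
\cali^{(nr)}\subset\calm^{r(n-1)}\cali^r
\end{equation}
for all $r\geq1$.
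\end{conjecture}

For \emph{reduced general} points the Conjecture is a theorem of Malara \cite{Mal}, which completes work of several authors, including \cite{HaHu,Dum,BN}. Unequal multiplicities were considered by Dumnicki, Szemberg and Tutaj-Gasi\'nska \cite[Theorem B]{DST}. They proved \eqref{eq:hh} for $s\geq9$ general points of $\P^2$, provided that all multiplicities but one are equal, or that any two differ by a factor of at most $2$.

Less is known for points in \emph{arbitrary} position. H\`a and Sivakumar \cite{HS} proved the inequalities of Chudnovsky and Demailly, which motivated the Conjecture. As for the containment itself, Bisui, H\`a and Mahato \cite[Theorem 1.5]{BHM} showed that $\cali^{(nr)}\subset\calm^r\cali^r$ for radical $\cali$, which is the conjectured statement when $n=2$. Our first result goes beyond the factor $\calm^r$ for every $n\geq3$, and it reaches the conjectured factor in large degree.

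\begin{thmA}
Let $\cali$ be a fat points ideal supported on arbitrary points of $\P^n$, and let $r\geq1$.
\begin{itemize}
\item[a)] Every form in $\cali^{(nr)}$ of degree at least $r(4nr)^{4n}$ lies in $\calm^{r(n-1)}\cali^r$. In particular, if $\alpha(\cali)\geq(4nr)^{4n}$, then
$$\cali^{(nr)}\subset\calm^{r(n-1)}\cali^r.$$
\item[b)] With no assumption on degrees,
$$\cali^{(nr)}\subset\calm^{\lceil 2r(n-1)/n\rceil}\cali^r.$$
\end{itemize}
\end{thmA}

The bound in a) does not involve the number of points, their position, their multiplicities or the regularity of $\cali$. For $n=2$ our proof of b) reduces to the method of \cite{BHM}; the new cases are $n\geq3$.

Our second result removes from \cite[Theorem B]{DST} the restrictions on the dimension, on the number of points and on the multiplicities.

\begin{thmB}
Fix $n\geq2$, $s\geq1$ and positive integers $m_1,\dots,m_s$. For general points $P_1,\dots,P_s\in\P^n$ the ideal $\cali=\bigcap_i\frakm_{P_i}^{m_i}$ satisfies
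$$\cali^{(nr)}\subset\calm^{r(n-1)}\cali^r\quad\mbox{for all } r\geq1.$$
\end{thmB}

Here \emph{general} refers to one dense Zariski open set of configurations, independent of $r$. We do not decide the Conjecture for special configurations when $n\geq3$ and $\alpha(\cali)<(4nr)^{4n}$; see Remark \ref{rem:left}.

Both theorems rest on the criterion in Theorem \ref{thm:criterion}, which takes the place of the regularity criterion in \cite{DST}. It requires only that certain points of multiplicity one can be separated from the rest of $Z$. Section 2 provides what is needed to do this for general points, and Section 3 for arbitrary points.

\section{A layering procedure}
This section deals with finite non-increasing sequences $S=(m_1,\dots,m_s)$ of positive integers. The symbol $1^k$ stands for $k$ entries equal to $1$. For the sake of induction we also allow $n=1$.

\begin{definition}
The \emph{size} of $S$ in $\P^n$ is
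$$\size_n(S)=\sum_{i=1}^s\binom{m_i+n-1}{n}.$$
We denote by $\gamma_n(S)$ the largest Waldschmidt constant of a fat points ideal in $\P^n$ with multiplicities $S$, and we put $\gamma_n(\emptyset)=0$.
\end{definition}

By semicontinuity each $\alpha(\cali^{(k)})$ is maximal on a dense open set of configurations, so $\gamma_n(S)$ is attained at very general points. Deleting or lowering entries does not increase $\gamma_n$. Note also that $\wal(\cali)$ is the infimum of the degrees of effective $\Q$--divisors $D$ with $\mult_{P_i}D\geq m_i$ for all $i$.

We record two standard facts. The first is used as in \cite{Mal}, to pass from very general to general points.

\begin{lemma}\label{lem:standard}
\begin{itemize}
\item[a)] If $\gamma_n(S)>y$, then $\wal(\cali)>y$ for general points.
\item[b)] For general points and $k\leq\min\{s,n+2\}$ we have $n\wal(\cali)\geq m_1+\dots+m_k$.
\end{itemize}
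\end{lemma}
\begin{proof}
a) Fix $k$ with $k\gamma_n(S)>(k+n-1)y$. For general points $\alpha(\cali^{(k)})\geq k\gamma_n(S)$, and \eqref{eq:els} gives $\wal(\cali)\geq\alpha(\cali^{(k)})/(k+n-1)$.

b) Given $D$ as above, take a rational normal curve through $P_1,\dots,P_k$ and a general point outside $D$, and apply B\'ezout's theorem.
\end{proof}

The next lemma is a version with multiplicities of the specialization to hyperplanes used by Dumnicki, Szemberg and Szpond \cite{DSS}.

\begin{lemma}\label{lem:hyper}
Let $n\geq2$ and let $B_1,\dots,B_k$ be disjoint subsequences of $S$ with $\gamma_{n-1}(B_j)\geq a_j>0$. Let $\mu_j$ be the least entry of $B_j$. Then
$$\gamma_n(S)\geq\min_{z\geq0}\Big(z+\sum_{j=1}^k\mu_j\max\{0,1-z/a_j\}\Big).$$
In particular, if all $a_j$ are equal to $x$ and $\sum\mu_j\geq x$, then $\gamma_n(S)\geq x$.
\end{lemma}
\begin{proof}
Choose distinct hyperplanes $H_1,\dots,H_k$ and put the points belonging to $B_j$ in very general position on $H_j$, off the other hyperplanes. Write an effective $\Q$--divisor with multiplicities at least $m_i$ as $D'+\sum\beta_jH_j$, where $D'$ contains no $H_j$, and let $z=\deg D'$. Suppose that $\beta_j<\mu_j$. At a point $P_i$ belonging to $B_j$ the divisor $D'|_{H_j}$ has multiplicity at least $m_i-\beta_j\geq(1-\beta_j/\mu_j)m_i$. Hence $z\geq(1-\beta_j/\mu_j)a_j$. So in every case $\beta_j\geq\mu_j\max\{0,1-z/a_j\}$.
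\end{proof}

We choose the subsequences greedily, much as one does when covering a cube by smaller cubes \cite{MM}.

\medskip\noindent\textbf{Layering Algorithm with parameters $n$ and $x$.}
As long as the sequence has a proper initial segment $B$ with $\gamma_{n-1}(B)\geq x$, cut off the shortest such segment. The segments cut off, followed by the final remainder, are the \emph{layers} of $S$.

\begin{example}
The number $\gamma_1(B)$ is the sum of the entries of $B$. Thus for $n=2$ and $x=3$ the layers of $S=(2,2,1,1,1,1)$ are $(2,2)$, $(1,1,1)$ and $(1)$. Lemma \ref{lem:hyper}, applied to the first two, gives $\gamma_2(S)\geq3$.
\end{example}

\begin{proposition}\label{prop:size}
Let $n\geq2$ and let $x>m\geq m_1$ be integers. If $\gamma_n(S)<x$, then
\begin{equation}\label{eq:size}
\size_n(S)+1\leq\frac{m+n-1}{n}\,x^{n-2}(x+m-1)+(x-1)x^{n-1}\leq x^{n-1}(x+m-1).
\end{equation}
In particular $\gamma_n(1^{x^n})\geq x$.
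\end{proposition}
\begin{proof}
Call a non-empty sequence \emph{$n$--short} if deleting its last entry leaves a sequence with $\gamma_n<x$. We show by induction on $n$ that an $n$--short sequence $T$ with entries at most $m<x$ has size at most $x^{n-1}(x+m-1)$, and for $n\geq2$ at most the middle term of \eqref{eq:size}. The Proposition is the case $T=(S,1)$.

For $n=1$ the size is at most $(x-1)+m$. Let $n\geq2$ and let $B_1,\dots,B_k$ be the layers of $T$. All of them are $(n-1)$--short. Let $\mu_j$ be the last entry of $B_j$ and put $\mu_0=m$. The layers $B_1,\dots,B_{k-1}$ avoid the last entry of $T$, so Lemma \ref{lem:hyper} forces
$$\mu_1+\dots+\mu_{k-1}\leq x-1.$$
The entries of $B_{j+1}$ are at most $\mu_j$. The induction hypothesis and the identity $\binom{a+n-1}{n}=\frac{a+n-1}{n}\binom{a+n-2}{n-1}$ give
$$\size_n(B_{j+1})\leq\frac{\mu_j+n-1}{n}\,x^{n-2}(x+\mu_j-1)\leq\mu_jx^{n-1}.$$
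The last inequality holds because $\frac{\mu+n-1}{n}\leq\frac{\mu+1}{2}$ and $(\mu+1)(x+\mu-1)\leq2\mu x$ for $1\leq\mu\leq x-1$. Summing over $j=0,\dots,k-1$ yields both bounds.
\end{proof}

\begin{theorem}\label{thm:count}
Let $n\geq3$ and $m_1\geq2$, and let $d$ be a positive integer with $\size_n(S)>\binom dn$. Then $n\wal(\cali)\geq d+1$ for general points.
\end{theorem}
\begin{proof}
Since $\wal(\cali)\geq m_1$, we may assume that $d\geq nm_1$. Put
$$m=\lfloor d/n\rfloor\quad\mbox{and}\quad x=\lfloor(d+1)/n\rfloor+1.$$
Then $x>m\geq m_1\geq2$ and $x>(d+1)/n$. By Proposition \ref{prop:size} and Lemma \ref{lem:standard} a), the assertion holds whenever
\begin{equation}\label{eq:num}
x^{n-1}(x+m-1)\leq\binom dn+1.
\end{equation}

\textbf{Case 1.} Assume that $d\geq2n+1$, and that $d\geq12$ if $n=3$. For fixed $n,m,x$ it suffices to check \eqref{eq:num} for the least possible $d$. So it is enough to prove
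\begin{align}
4\cdot3^{n-1}&\leq\binom{2n+1}{n}&&(m=2,\ x=3),\label{eq:f1}\\
2m(m+1)^{n-1}&\leq\binom{mn}{n}&&(m\geq3,\ x=m+1),\label{eq:f2}\\
(2m+1)(m+2)^{n-1}&\leq\binom{(m+1)n-1}{n}&&(m\geq2,\ x=m+2),\label{eq:f3}
\end{align}
where $m\geq4$ if $n=3$. In each line, passing from $n$ to $n+1$ multiplies the left hand side by $x$ and replaces $d$ by $d+x-1$. As $d\geq2n+1$, we have
$$\binom{d+x-1}{n+1}\geq\binom{d}{n+1}+(x-1)\binom dn\geq x\binom dn.$$
Hence only the least $n$ has to be checked. For $m\geq4$ and $n=3$, the inequalities \eqref{eq:f2} and \eqref{eq:f3} are equivalent to $5m^2-17m-2\geq0$ and $5m^2-14m-8\geq0$, which are true. For $m\leq3$ and $n=4$ the four inequalities read $108\leq126$, $384\leq495$, $320\leq330$ and $875\leq1365$.

\textbf{Case 2.} Assume that $n=3$ and $d\in\{7,10,11\}$. For $d=7$ and $d=10$, condition \eqref{eq:num} reads $36\leq36$ and $96\leq121$. For $d=11$ the middle term of \eqref{eq:size} is $475/3<\binom{11}{3}$, so again $\gamma_3(S)\geq x$.

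\textbf{Case 3.} Assume that $n=3$ and $d\in\{6,8,9\}$, or that $n\geq4$ and $d=2n$. We first bound $s$ from below.

Let $n=3$. The assumption on the size and $m_1\leq m$ give $s\geq5$. By Lemma \ref{lem:standard} b) we may assume that $m_1+\dots+m_5\leq d$. Then $m_5=1$ and $\sum(m_i-1)\leq d-5$. Hence $\size_3(S)-s$ is at most $3$, $9$, $18$ for $d=6,8,9$ respectively.

Let $n\geq4$ and $d=2n$, so that $m_1=2$. By Lemma \ref{lem:standard} b) we may assume that at most $n$ entries are equal to $2$. Then $s>\binom{2n}{n}-n^2\geq3^{n-1}+2^n$. Indeed, $\binom{2n}{n}\geq3^{n-1}+2^n+n^2$ holds for $n=4$, and with each step in $n$ the left hand side at least triples while the right hand side at most triples.

Now we lower entries of $S$ where necessary and apply Lemma \ref{lem:hyper} as shown in the table. The value $5/2$ comes from Lemma \ref{lem:standard} b), and the other $a_j$ from Proposition \ref{prop:size}.
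$$\begin{array}{c|c|c|c|c}
(n,d)&s\geq&B_j&a_j&\gamma_n(S)\geq\\ \hline
(3,6)&18&(2,1^3),\ 1^9,\ 1^4&5/2,\,3,\,2&38/15\\
(3,8)&48&1^{16},\ 1^9,\ 1^9,\ 1^9&4,\,3,\,3,\,3&13/4\\
(3,9)&67&1^{16},\ 1^{16},\ 1^{16},\ 1^{16}&4,\,4,\,4,\,4&4\\
(n,2n),\ n\geq4&3^{n-1}+2^n&1^{3^{n-1}},\ 1^{2^{n-1}},\ 1^{2^{n-1}}&3,\,2,\,2&7/3
\end{array}$$
In every row $\gamma_n(S)>(d+1)/n$, so Lemma \ref{lem:standard} a) applies.
\end{proof}

\section{A separation theorem}
From now on $n\geq2$. For an effective $\Q$--divisor $D$ on a smooth variety let $\calj(D)$ be its multiplier ideal. The log canonical threshold $\lct_P(D)$ is the least $c$ such that $\calj(cD)$ vanishes at $P$. We use the following properties, all of which can be found in \cite[Chapter 9]{Laz}.
\begin{itemize}
\item[(M1)] On $\P^n$ we have $H^i(\calj(D)(j))=0$ for $i>0$ and $j>\deg D-n-1$ (Nadel vanishing).
\item[(M2)] If $Y$ is a subvariety of codimension $e$ and $\mult_YD\geq m+e-1$, then $\calj(D)$ vanishes to order at least $m$ along $Y$.
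\item[(M3)] We have $\calj(D+A)=\calj(D)(-A)$ for integral $A$. If $\lfloor D\rfloor=0$, then the zero locus of $\calj(D)$ has codimension at least $2$.
\item[(M4)] We have $\calj(rD)\subset\calj(D)^r$ (subadditivity).
\item[(M5)] If $B$ is a general member of a linear system and $0\leq c<1$, then $\calj(D+cB)=\calj(D)$ outside the base locus.
\end{itemize}

\begin{definition}
Let $Z=\sum m_iP_i\subset\P^n$. A point $P=P_i$ is \emph{simple} if $m_i=1$. A \emph{separator} of a simple point $P$ is a form in the ideal of $Z-P$ which does not vanish at $P$. An effective $\Q$--divisor $D$ on $\P^n$ is \emph{admissible} if $\mult_{P_i}D\geq nm_i$ for all $i$.
\end{definition}

An admissible divisor has degree at least $n$. Since $nm_i\geq m_i+n-1$, property (M2) shows that $\calj(D)$ is contained in the ideal sheaf of $Z$. In particular $\lct_{P_i}(D)\leq1$. We now show that a threshold close to $1$ produces a separator of small degree. The idea, familiar from work on adjoint linear series, is to isolate the point by mixing $D$ with its derivatives.

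\begin{theorem}\label{thm:sep}
Let $D$ be an admissible divisor of degree $\delta$ and let $P$ be a simple point. Write $\lct_P(D)=1-\eta/\delta$ and assume that $\eta<1$. Then $P$ has a separator in every degree
$$j>\delta+(n-1)\eta-n-1.$$
\end{theorem}
\begin{proof}
We have $\lct_P(D)>1-1/n$, because $\delta\geq n$. Choose a rational number $\lambda$ with $1-1/n<\lambda<\lct_P(D)$ and put $\kappa=(n-1)/\lambda<n$. Let $k$ be a large integer such that $k\kappa$ is an integer and $kD$ is the divisor of a form $F$.

The partial derivatives of $F$ of order $k\kappa$ span a linear system of degree $k(\delta-\kappa)$. By Euler's formula its base locus consists of the points where $D$ has multiplicity greater than $\kappa$. This locus contains no curve through $P$. Indeed, along such a curve $\lambda D$ would have multiplicity greater than $n-1$, so $\calj(\lambda D)$ would vanish at $P$ by (M2).

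Let $B$ be a general member of this system and put
$$D'=\lambda D+cB,\qquad c=\frac{n(1-\lambda)}{k(n-\kappa)}.$$
Here $c<1$, as $k$ is large. Since $\mult_{P_i}B\geq k(nm_i-\kappa)\geq km_i(n-\kappa)$, the divisor $D'$ is admissible. So the scheme $Y$ defined by $\calj(D')$ contains $Z$. By (M5), the point $P$ is isolated in $Y$.

As $\lambda$ tends to $1-\eta/\delta$, the degree
$$\deg D'=\lambda\delta+n(1-\lambda)\frac{\lambda\delta-n+1}{\lambda n-n+1}$$
tends to
$$\delta-\eta+n\eta\,\frac{\delta-\eta-n+1}{\delta-n\eta}\leq\delta+(n-1)\eta,$$
where the fraction is less than $1$ because $\eta<1$. Thus we can choose $\lambda$ so that $j>\deg D'-n-1$. By (M1) the restriction map $H^0(\calo_{\P^n}(j))\to H^0(\calo_Y(j))$ is then surjective. Lift a section which is a unit at $P$ and zero on the other connected components of $Y$. The lift is a separator.
\end{proof}

For divisors with bounded denominators, a threshold close to $1$ is equal to $1$. Qualitatively this follows from the ascending chain condition \cite{dFEM}. We give an effective version, based on two classical results.
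\begin{itemize}
\item[(T1)] If $c$ is the log canonical threshold of a non-constant polynomial $g$, then $-c$ is a root of its Bernstein--Sato polynomial \cite[Theorem 10.6]{Kol}. Hence $\exp(-2\pi ic)$ is an eigenvalue of the monodromy on the cohomology of the Milnor fibre of $g$ at some point of $\{g=0\}$, see \cite{Kas,Mlg}.
\item[(T2)] If a subset of $\mathbb R^k$ is defined by inequalities $g_1\geq0,\dots,g_p\geq0$ with $\sum\deg g_i\leq a$, then the sum of its Betti numbers is at most $\frac12(a+2)(a+1)^{k-1}$, see \cite[Theorem 3]{Mil}.
\end{itemize}

\begin{lemma}\label{lem:gap}
Let $f\neq0$ be a polynomial on $\C^n$ with multiplicity at least $nr$ at the origin. Then
$$r\lct_0(f)=1\quad\mbox{or}\quad r\lct_0(f)\leq1-\frac{n}{(4nr)^{4n}}.$$
\end{lemma}
\begin{proof}
Put $e=nr$. We have $\lct_0(f)\leq n/\mult_0f$. So if $\mult_0f>e$, then $r\lct_0(f)\leq1-\frac1{e+1}$ and we are done. Otherwise let $f_e\neq0$ be the part of $f$ of degree $e$, and let $c$ be the log canonical threshold of the divisor of $f_e$ in $\P^{n-1}$.

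Suppose that $c\geq1/r$. Then $\lct_0(f_e)=\min\{c,n/e\}=1/r$. Semicontinuity of thresholds in the family $\tau^{-e}f(\tau x)$ gives $\lct_0(f)\geq\lct_0(f_e)$. Hence $r\lct_0(f)=1$.

Suppose now that $c<1/r$ and let $q$ be the denominator of $c$, so that $rc\leq1-1/q$. Choose linear coordinates such that $g(u)=f_e(1,u)$ has threshold $c$ on $\C^{n-1}$. In the chart $x=(y,yu)$ of the blow-up of the origin the Jacobian is $y^{n-1}$, and
$$f=y^e\big(g(u)+y\,h(y,u)\big)$$
for a polynomial $h$. On a log resolution $W$ of $g$ there is a prime divisor, locally given by $z=0$, along which $g$ has order $b>0$ and whose log discrepancy is $cb$. Consider on $W\times\C$ the monomial valuation $v$ with $v(z)=1$ and $v(y)=b$. Its centre on $\C^n$ is the origin, its log discrepancy over $\C^n$ is $cb+nb$, and $v(f)\geq(e+1)b$. Therefore
$$r\lct_0(f)\leq\frac{rc+e}{e+1}\leq1-\frac1{q(e+1)}.$$

It remains to bound $q$. The monodromy is defined over $\Q$, so by (T1) Euler's function $\varphi(q)$ is at most the sum of the Betti numbers of a Milnor fibre of $g$. This fibre is given in $\mathbb R^{2n-2}$ by $-|g(u)-\tau|^2\geq0$ and $\rho^2-|u-u_0|^2\geq0$ for suitable $\tau,\rho,u_0$. By (T2),
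$$\varphi(q)\leq\tfrac12(2e+4)^{2n-2}\leq\tfrac12(4e)^{2n-2}.$$
The elementary bound $q\leq2\varphi(q)^2$ now gives $nq(e+1)\leq e^2(4e)^{4n-4}\leq(4e)^{4n}$.
\end{proof}

\section{The containment results}
For a homogeneous ideal $\cali$ let $\cali_{\leq t}$ be the ideal generated by its forms of degree at most $t$. For an effective $\Q$--divisor $D$ on $\P^n$ put $J(D)=\bigoplus_jH^0(\calj(D)(j))$.

The middle step of the next proof, in which one degree is gained by splitting off the integral part of a divisor, follows \cite[Section 5]{BHM}; compare \cite{EV}. The further gain comes from scaling the divisor down. This loses only simple points, and separators recover them.

\begin{theorem}\label{thm:criterion}
Let $D$ be an admissible divisor of degree $\delta$ and let $t>\delta-n$ be an integer. Call a simple point $P$ \emph{shallow} if
$$\lct_P(D)\geq\frac{t+2}{\delta}.$$
If every shallow point has a separator of degree $t-1$, then $J(D)\subset\cali_{\leq t}$.
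\end{theorem}
\begin{proof}
Note that $t\geq1$. Let $\cali'$ be the ideal of the scheme obtained from $Z$ by removing the shallow points.

\textbf{Step 1.} \emph{There is a rational number $0<\lambda\leq1$ with $\lambda\delta<t+2$ and $J(\lambda D)\subset\cali'$.}

If $\delta<t+2$, take $\lambda=1$. Otherwise take $\lambda$ with $t+1<\lambda\delta<t+2$, so close to $(t+2)/\delta$ that $\lambda\geq\lct_P(D)$ at all simple points $P$ which are not shallow. Then $\calj(\lambda D)$ vanishes at these points. If $m_i\geq2$, we use $\delta\geq nm_i$ and $\lambda>1-(n-1)/\delta$ to get
$$\mult_{P_i}(\lambda D)\geq\lambda nm_i>nm_i-n+1\geq m_i+n-1.$$
So $\calj(\lambda D)$ vanishes to order at least $m_i$ at $P_i$ by (M2).

\textbf{Step 2.} \emph{We have $J(\lambda D)\subset\cali'_{\leq t}$.}

Write $\lambda D=\dv(h)+D'$ with a form $h$ and $\lfloor D'\rfloor=0$, and put $k=t-\deg h$. Then $\deg D'<k+2$, so $k\geq-1$. By (M3) we have $J(\lambda D)=hJ(D')$.

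If $k=-1$, then $D-\dv(h)$ is effective of degree $\delta-t-1<n-1$. Hence $\mult_{P_i}h>nm_i-n+1\geq m_i$ for all $i$. The first partial derivatives of $h$ therefore lie in $\cali$. They have degree $t$, so Euler's formula gives $h\in\cali_{\leq t}\subset\cali'_{\leq t}$.

If $k\geq0$, then the sheaf $\calj(D')$ is $k$--regular. Indeed, for $1\leq i\leq n-1$ we have $k-i>\deg D'-n-1$, so $H^i(\calj(D')(k-i))=0$ by (M1). Moreover the zero locus of $\calj(D')$ has dimension at most $n-2$, so
$$H^n(\calj(D')(k-n))=H^n(\calo_{\P^n}(k-n))=0.$$
By Mumford's theorem $J(D')$ is generated in degrees at most $k$. Thus $J(\lambda D)$ is generated in degrees at most $t$, and Step 1 gives the claim.

\textbf{Step 3.} Since $J(D)\subset J(\lambda D)$ and $J(D)\subset\cali$, it remains to show that
$$\cali'_{\leq t}\cap\cali\subset\cali_{\leq t}.$$
This is clear in degrees at most $t$. For each shallow point $P$ let $w_P$ be a separator of degree $t-1$. Any form of degree $t$ in $\cali'$ can be moved into $\cali$ by subtracting $\sum\ell_Pw_P$ with suitable linear forms $\ell_P$. Hence a form $g\in\cali'_{\leq t}$ of degree greater than $t$ can be written as
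$$g=g'+\sum_Pa_Pw_P$$
with $g'\in\cali_{\leq t}$ and forms $a_P$. If also $g\in\cali$, then evaluation at $P$ shows that $a_P\in\frakm_P$. The ideal $\frakm_Pw_P$ is contained in $\cali$ and is generated in degree $t$. So $g\in\cali_{\leq t}$.
\end{proof}

Subadditivity, used as in \cite{ELS}, turns this into a containment.

\begin{corollary}\label{cor:criterion}
Let $f\in\cali^{(nr)}$ be a non-zero form, let $D=\frac1r\dv(f)$ and $\delta=\deg D$. Let $t$ be an integer with $\delta-n<t\leq\delta$. If every shallow point has a separator of degree $t-1$, then
$$f\in\calm^{r(\delta-t)}\cali^r.$$
\end{corollary}
\begin{proof}
The divisor $D$ is admissible. Let $\mathfrak a$ be the multiplier ideal of $\frac1r\dv(f)$ on $\C^{n+1}$. By (M3) and (M4) we have $f\in\mathfrak a^r$. The ideal $\mathfrak a$ is homogeneous, and outside the origin it is the pull-back of $\calj(D)$ under the smooth map $\C^{n+1}\setminus\{0\}\to\P^n$. Hence $\mathfrak a\subset J(D)$, and Theorem \ref{thm:criterion} gives $f\in(\cali_{\leq t})^r$. This ideal is generated in degrees at most $rt$, while $\deg f=r\delta$.
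\end{proof}

In the proofs below $f$, $D$ and $\delta$ are as in Corollary \ref{cor:criterion}.

\subsection{Proof of Theorem A a)}
Assume that $\delta\geq(4nr)^{4n}$ and put $t=\lfloor\delta\rfloor-n+1$. A shallow point $P$ satisfies
$$\lct_P(D)\geq\frac{t+2}{\delta}>1-\frac{n-2}{\delta}>1-\frac{n}{(4nr)^{4n}}.$$
By Lemma \ref{lem:gap} we get $\lct_P(D)=1$. As $t-1>\delta-n-1$, Theorem \ref{thm:sep} with $\eta=0$ provides a separator of degree $t-1$. Since $\delta-t\geq n-1$, Corollary \ref{cor:criterion} gives $f\in\calm^{r(n-1)}\cali^r$.

The second assertion follows, because $f\in\cali^r$ by \eqref{eq:els}, and hence $\delta\geq\alpha(\cali)$.\qed

\subsection{Proof of Theorem A b)}
Put $t=\lfloor\delta-2+2/n\rfloor$, so that
$$2-\frac2n\leq\delta-t<3-\frac2n\leq n.$$
Let $P$ be a shallow point and write $\lct_P(D)=1-\eta/\delta$. Then $\eta\leq\delta-t-2<1-2/n$, and therefore
$$\delta+(n-1)\eta\leq t+2+n(\delta-t-2)<t+n.$$
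By Theorem \ref{thm:sep} the point $P$ has a separator of degree $t-1$. Corollary \ref{cor:criterion} applies, and the integer $r(\delta-t)$ is at least $2r(n-1)/n$.\qed

\subsection{Proof of Theorem B}
Order the multiplicities so that $S=(m_1,\dots,m_s)$ is non-increasing. The cases are covered as follows.
\begin{center}
\begin{tabular}{rcl}
Theorem A b)&for&$n=2$,\\
\cite[Theorem 1.1]{Mal}&for&$m_1=\dots=m_s=1$,\\
the argument below&for&$n\geq3$ and $m_1\geq2$.
\end{tabular}
\end{center}
Malara's theorem states that for all $n\geq2$ and $s\geq1$ there is a dense open set of configurations of $s$ reduced points in $\P^n$ on which \eqref{eq:hh} holds for every $r\geq1$.

So let $n\geq3$ and $m_1\geq2$, and define $d\geq n$ by
$$\binom dn<\size_n(S)\leq\binom{d+1}{n}.$$
We claim that for general points
\begin{itemize}
\item[(i)] $n\wal(\cali)\geq d+1$, and
\item[(ii)] every simple point has a separator of degree $d+1-n$.
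\end{itemize}
Property (i) is Theorem \ref{thm:count}. For (ii), let $V$ be the space of forms of degree $d+1-n$ with multiplicity at least $m_i$ at all points with $m_i\geq2$. By the choice of $d$, the dimension of $V$ is at least the number of simple points. Over the dense open set of configurations where $\dim V$ is minimal, the spaces $V$ form a vector bundle. There it is an open condition that the simple points impose independent conditions on $V$. The condition is non-empty, since we can choose each simple point in turn outside the base locus of the forms in $V$ vanishing at the previous ones. This proves (ii).

Neither (i) nor (ii) involves $r$. Now let $r\geq1$ and let $f\in\cali^{(nr)}$ be a non-zero form. By (i) we have $\delta\geq d+1$, so $t=\lfloor\delta\rfloor-n+1$ satisfies $t-1\geq d+1-n$. Multiplying the separators in (ii) by a power of a linear form which vanishes at no $P_i$, we obtain separators of degree $t-1$ for all simple points. Corollary \ref{cor:criterion} gives $f\in\calm^{r(n-1)}\cali^r$.\qed

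\begin{remark}\label{rem:left}
The proof of Theorem A a) shows which forms are not covered. For any configuration and any $r$, a form $f\in\cali^{(nr)}$ of degree $r\delta$ lies in $\calm^{r(n-1)}\cali^r$ unless some simple point $P$ satisfies
$$1-\frac{n-2}{\delta}<r\lct_P(f)<1.$$
When $r$ is large compared with $\delta$, Lemma \ref{lem:gap} does not exclude such thresholds.
\end{remark}

\end{document}
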